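\documentclass[11pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\spf}{sf}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Dir}{\mathcal{D}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}

\begin{document}

\title[Immersed discs and spectral flow]{Immersed discs in $\R^3$ and the
  spectral flow of elliptic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A surface immersed in Euclidean 3--space carries a quaternionic Dirac
  operator whose local boundary conditions are described by two unit
  vector fields along the boundary. Bohle and Pinkall showed that, for a
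  disc, the spectral flow of a loop of such boundary value problems is
  the degree of one of these fields. We give a short proof based on one
  integration by parts and a count of polynomials. Their criteria for
  ellipticity and self--adjointness and their index formula are
  recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}

When a self--adjoint elliptic boundary value problem on a compact
manifold is moved around a loop, its spectrum returns to itself, but the
individual eigenvalues may be shifted along it. The size of this shift is
the spectral flow of the loop. It is a homotopy invariant, so one expects
a topological formula for it. This paper gives an elementary proof of
such a formula for a class of problems from the conformal geometry of
surfaces.

G.~Kamberov, F.~Pedit, and U.~Pinkall \cite{KPP} describe the conformal
deformations of an immersion $f\colon M\to\R^3=\Im(\H)$ by
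$d\tilde f=\bar\lambda\,df\,\lambda$, where $\lambda\colon M\to\H$ solves
a Dirac equation $\Dir\lambda=\rho\lambda$ with real potential~$\rho$.
Motivated by the use of this equation in computer graphics \cite{CPS},
C.~Bohle and U.~Pinkall \cite{BP} studied the boundary conditions
\[ V\lambda=\lambda\tilde V,\qquad V,\tilde V\colon\partial M\to S^2. \]
They determined which of these are elliptic and which are self--adjoint,
computed the index when $M$ is a disc, and proved that the spectral flow
of a loop of self--adjoint, elliptic problems on the disc is the degree
of $\tilde V\colon S^1\times\partial M\to S^2$.

The proof in \cite{BP} reduces the spectral flow formula to an example on
the round hemisphere and follows an eigenvalue while the boundary
condition moves. The crossing is located with the help of minimal
surfaces. Its direction is found from perturbation theory, the rotational
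symmetry and the zeros of eigenspinors, and the sign of the mean
curvature of the deformed disc. More general formulas are known.
M.~Prokhorova \cite{P1,P2} treats first order operators on compact
surfaces by a $K$--theoretic uniqueness argument and a reduction to the
annulus; her theorem applies to the complexification of the present
problem. For Dirac operators in higher dimensions, M.~Katsnelson and
V.~Nazaikinskii \cite{KN} pass to an index problem in one more dimension,
and A.~Gorokhovsky and M.~Lesch \cite{GL} use the heat kernel.

Our proof arranges that no eigenvalue crosses zero while the boundary
condition moves. We add a mass term $m\Gamma$ to the operator. One
integration by parts shows that the result is invertible if $m<0$ and
$\tilde V$ lies in the closed southern hemisphere, or if $m>0$ and
$\tilde V$ lies in the closed northern hemisphere. We therefore stop
$\tilde V$ whenever it lies on the equator and change the sign of $m$
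there. The eigenvalues which cross are then exactly $\pm m$, and their
eigenspinors are polynomials. Besides the general theory needed to define
the operators and their spectral flow, the argument uses only Hopf's
theorem that maps from a torus to $S^2$ are classified by their degree.

The ingredients have precedents. The integration by parts is a spinor
version of the argument by which \cite{BP} locates the crossing. Green's
formula gives invertibility for definite boundary conditions in
\cite{P2,GL}, and the device of adding the grading operator for this
purpose appears in \cite{GL}. That a change of sign of the mass turns an
index into spectral flow is standard, see e.g.\ \cite[Prop.~7.7]{FM}. The
count of polynomials is the classical solution of the Riemann--Hilbert
problem on the disc. Our contribution is to combine these by cutting the
loop at the equator.

Section~\ref{sec:dirac} contains the two identities for $\Dir$ that we
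need. Section~\ref{sec:bc} characterizes the elliptic and the
self--adjoint boundary conditions. In Section~\ref{sec:index} we find the
kernel of $\Dir$ on the flat disc and deduce the index formula. The
spectral flow formula is proved in Section~\ref{sec:flow}.
Theorems~\ref{Thm:elliptic}--\ref{Thm:flow} are those of \cite{BP}, with
the same numbers, and no result of that paper is used.
Section~\ref{sec:other} explains how the proof carries over to other
surfaces.

\section{The Dirac operator $\Dir$ of an immersed surface and its
  grading}\label{sec:dirac}

We give $\H$ the scalar product $\langle x,y\rangle=\Re(\bar xy)$ and
write $\C=\R\oplus\R i$. Multiplication by a unit quaternion, from either
side, is an isometry, and it is skew if the quaternion is imaginary.
Orthogonal imaginary quaternions anticommute, and their product is their
cross product. All operators, dimensions and multiplicities are taken
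over~$\R$. When we complexify, the new imaginary unit is written
$\sqrt{-1}$.

Let $f\colon M\to\Im(\H)$ be an immersion of a compact, oriented surface,
with area form $|df|^2$ and $L^2$--product $(\cdot,\cdot)$. For a positive
orthonormal frame $e_1,e_2$ put $f_a=df(e_a)$ and let $\partial_a$ be the
derivative along $e_a$. The Gauss map is $N=f_1f_2$, and the \emph{Dirac
operator} of $f$ is
\begin{equation}\label{eq:dirac}
  \Dir\lambda=-\frac{df\wedge d\lambda}{|df|^2}
  =f_2\,\partial_1\lambda-f_1\,\partial_2\lambda
  =f_2(\partial_1\lambda-N\partial_2\lambda).
\end{equation}
If $e_1,e_2$ are principal directions, then $\partial_aN=\kappa_af_a$,
and the mean curvature is $H=\frac12(\kappa_1+\kappa_2)$. Along
$\partial M$ we take for $e_1$ the outer normal. Then $T=f_2$ is the
positive unit tangent, $B=f_1=T\times N$ is the outer conormal, and
$T=NB$.

The \emph{grading} is the symmetric involution
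\[ \Gamma\lambda=N\lambda\,i. \]
It anticommutes with $\Dir+H$, as is familiar from spin geometry, where
$\Dir+H$ appears as the Dirac operator of the induced metric
(cf.\ \cite{F}).

\begin{Pro}\label{Pro:identities}
  For all smooth $\lambda,\mu\colon M\to\H$,
  \begin{align}
    (\Dir\lambda,\mu)-(\lambda,\Dir\mu)
      &=\int_{\partial M}\langle T\lambda,\mu\rangle\,ds,
      \label{eq:green}\\
    (\Dir+H)\Gamma\lambda&=-\Gamma(\Dir+H)\lambda.\label{eq:anti}
  \end{align}
\end{Pro}

\begin{proof}
  Since $\overline{df\wedge d\mu}=d\bar\mu\wedge df$, we have
  \[ d\Re(\bar\mu\,df\,\lambda)
     =\bigl(\langle\Dir\lambda,\mu\rangle
      -\langle\lambda,\Dir\mu\rangle\bigr)|df|^2, \]
  and Stokes' theorem gives \eqref{eq:green}. In principal directions,
  $\Dir N=\kappa_1f_2f_1-\kappa_2f_1f_2=-2HN$. As $N$ anticommutes with
  $f_1$ and $f_2$, it follows that
  $\Dir(N\lambda)=-2HN\lambda-N\Dir\lambda$. This gives \eqref{eq:anti},
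  because $\Dir$ commutes with right multiplication by~$i$.
\end{proof}

A \emph{local boundary condition} is a smooth real subbundle
$E'\subset\partial M\times\H$ in which the boundary values of $\lambda$
are required to lie. Suppose that $E'$ has rank two, and let
$\lambda,\mu$ be an orthonormal basis of a fiber. Then
$V=\mu\lambda^{-1}$ and $\tilde V=\lambda^{-1}\mu$ are imaginary unit
quaternions, and
\begin{equation}\label{eq:plane}
  E'=\{x\in\H\mid Vx=x\tilde V\}=(\R+\R V)\lambda,
\end{equation}
since the quaternions commuting with $V$ are those in $\R+\R V$.
Conversely, any two elements $V,\tilde V$ of $S^2\subset\Im(\H)$ are
conjugate and so define a plane in this way. The last expression in
\eqref{eq:plane} is valid for every non--zero $\lambda\in E'$. The pair
$(V,\tilde V)$ is determined by $E'$ up to a common sign, and the choice
of sign amounts to an orientation of~$E'$.

\section{Ellipticity and self--adjointness of local boundary conditions
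  for $\Dir$}\label{sec:bc}

\subsection{The two criteria}
Let $\Dir_{E'}$, or $\Dir_{(V,\tilde V)}$, be the closure in $L^2$ of the
restriction of $\Dir$ to smooth functions with boundary values in $E'$.
The boundary condition is \emph{elliptic} if the domains of $\Dir_{E'}$
and of its adjoint lie in the Sobolev space $H^1$. It is
\emph{self--adjoint} if $\Dir_{E'}$ is.

\begin{Thm}\label{Thm:elliptic}
  A local boundary condition $E'$ for $\Dir$ is elliptic if and only if
  it has rank two and $V\neq\pm N$ at every point of $\partial M$.
\end{Thm}

\begin{Thm}\label{Thm:selfadjoint}
  A local boundary condition $E'$ for $\Dir$ is self--adjoint if and only
  if it has rank two and $V\perp T$ at every point of $\partial M$.
\end{Thm}

Both criteria hold exactly when $V\perp T$ and $\langle V,B\rangle$ has
no zeros. We then fix the common sign of $V$ and $\tilde V$ by requiring
$\langle V,B\rangle>0$, that is,
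\begin{equation}\label{eq:sign}
  V=\cos\alpha\,B+\sin\alpha\,N,\qquad
  \alpha\colon\partial M\to(-\tfrac\pi2,\tfrac\pi2).
\end{equation}
The field $\tilde V$ is unrestricted.

\subsection{Facts from the general theory}\label{sec:general}
By \eqref{eq:dirac}, $\Dir$ is of Dirac type, and its tangential part
along the boundary is $N\partial_2$. The following standard facts apply.
The same reduction to linear algebra is made in \cite{BP} and, for
general Dirac type operators, in \cite{GUV}.
\begin{itemize}
\item[(a)] $E'$ is elliptic if and only if, at each boundary point, the
  orthogonal projection onto $E'\otimes\C$ maps each of the two
  eigenspaces of $\sqrt{-1}\,N$ in $\H\otimes_\R\C$ isomorphically onto
  $E'\otimes\C$ \cite[Thm.~7.20]{BB}.
\item[(b)] If $E'$ is elliptic, the domain of $\Dir_{E'}$ is the space of
  $H^1$--functions with boundary values in $E'$. For every smooth
  endomorphism field $Q$, the operator $\Dir_{E'}+Q$ is then Fredholm and
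  its kernel consists of smooth functions
  \cite[Cor.~7.18, Prop.~7.24, Thm.~8.5]{BB}.
\item[(c)] The adjoint of $\Dir_{E'}$ is $\Dir_{E''}$ with
  $E''=(TE')^\perp$. This follows from \eqref{eq:green} and the equality
  of weak and strong solutions for first order systems with invertible
  boundary matrix, here $T$, and smooth local boundary conditions
  \cite[\S1]{LP}.
\end{itemize}

\subsection{Proof of Theorem~\ref{Thm:elliptic}}
The two eigenspaces in (a) consist of the vectors
$\lambda\pm\sqrt{-1}\,N\lambda$ with $\lambda\in\H$. They are orthogonal
complements of each other, of complex dimension two. Thus (a) says that
$E'$ has rank two and that $E'\otimes\C$ meets both trivially. The latter
means that there is no non--zero $\lambda\in E'$ with $N\lambda\in E'$.
By \eqref{eq:plane}, such a $\lambda$ exists if and only if
$N\in\R+\R V$, that is, $N=\pm V$.\qed

\subsection{Proof of Theorem~\ref{Thm:selfadjoint}}
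By (c), self--adjointness means $E'=(TE')^\perp$. Equivalently, $E'$ has
rank two and the skew form $\langle T\,\cdot\,,\cdot\,\rangle$ vanishes
on it. On the basis $\lambda,V\lambda$ this form has the value
$\langle T\lambda,V\lambda\rangle=\langle T,V\rangle|\lambda|^2$.\qed

\subsection{Families of boundary value problems}\label{sec:families}
All families of immersions, of elliptic boundary conditions and of zero
order terms $Q$ are assumed continuous in the $C^\infty$--topology. We
recall why the operators $F_t=\Dir_{t,E'_t}+Q_t$ then vary continuously.

Let $\pi_t$ be the orthogonal projection onto $E'_t$. For $t$ near $t_0$,
the field
\[ g_t=\pi_t\pi_{t_0}+(1-\pi_t)(1-\pi_{t_0}) \]
is close to the identity and maps $E'_{t_0}$ onto $E'_t$. Extend it to an
invertible field on $M$ by cutting off $g_t-1$ in a collar. By (b), the
$F_tg_t$ form a norm continuous family of Fredholm operators from the
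fixed domain of $F_{t_0}$ to $L^2$. Hence the index is locally constant.
If the $F_t$ are self--adjoint, their resolvents
$g_t\bigl((F_t+\sqrt{-1})g_t\bigr)^{-1}$ are compact and norm continuous.
The $L^2$--products for different $t$ are identified by multiplying with
the square root of the ratio of the area forms.

\section{Kernel and Fredholm index of $\Dir$ (for $M$ a
  disc)}\label{sec:index}

In this section and the next, $M=\{z\in\C\mid|z|\le1\}$. For an elliptic
boundary condition given by $V,\tilde V\colon\partial M\to S^2$, write
$V=v_1T+v_2N+v_3B$. By Theorem~\ref{Thm:elliptic} the plane curve
$(v_1,v_3)$ avoids the origin, and $\deg(V)$ denotes its winding number.

\begin{Thm}\label{Thm:index}
  For every immersed disc and every elliptic boundary condition
  $(V,\tilde V)$,
  \[ \Index\bigl(\Dir_{(V,\tilde V)}\bigr)=2\deg(V). \]
\end{Thm}

The model for all computations is the \emph{flat disc} $f(z)=jz$, for
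which
\[ N=-i,\qquad H=0,\qquad B=jz,\qquad T=Bi,\qquad
   \Dir=ji(\partial_x+i\partial_y). \]
Every immersed disc can be deformed to it. Indeed, after a translation
$f(0)=0$, the immersions $f(rz)/r$ converge as $r\to0$ to an injective
linear map $\R^2\to\R^3$, and such maps form a connected set. We write
$n_+=\max(n,0)$.

\begin{Lem}\label{Lem:kernel}
  On the flat disc let $V=jz^{1-p}$ and $\tilde V=jz^n$ with $p,n\in\Z$.
  Then the kernel of $\Dir_{(V,\tilde V)}$ is the sum of a subspace of
  dimension $(p+n)_+$ on which $\Gamma=1$ and a subspace of dimension
  $(p-n)_+$ on which $\Gamma=-1$.
\end{Lem}

\begin{proof}
  Write $\lambda=a+bj$ with complex valued $a,b$, so that
  $\Gamma\lambda=a-bj$. The equation $\Dir\lambda=0$ says that $a$ and
  $b$ are holomorphic. On $|z|=1$ we have
  $V\lambda=z^{p-1}(\bar aj-\bar b)$ and
  $\lambda\tilde V=az^{-n}j-bz^n$, so the boundary condition reads
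  \[ a=z^{p+n-1}\bar a,\qquad b=z^{p-n-1}\bar b. \]
  For a holomorphic function $c=\sum c_kz^k$, the condition
  $c=z^{l-1}\bar c$ on the circle means $c_k=\bar c_{l-1-k}$ for all
  $k\in\Z$. Since $c_k=0$ for $k<0$, the solutions are the polynomials of
  degree less than $l$ that are fixed by this antilinear involution. They
  form a real vector space of dimension $l_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:index}]
  Let $p=\deg(V)$. Deform $f$ to the flat disc, keeping $v_1,v_2,v_3$
  fixed. Then deform $\tilde V$ to the constant $j$, and deform $V$
  within $S^2\setminus\{\pm N\}$ to
  \[ jz^{1-p}=\cos(ps)B-\sin(ps)T,\qquad z=e^{is}, \]
  which has degree $p$. The index is unchanged, and by
  Lemma~\ref{Lem:kernel} the kernel now has dimension $2p_+$. The bundle
  $(E')^\perp$ belongs to $(-V,\tilde V)$, so the adjoint boundary
  condition $T(E')^\perp$ belongs to $(-TVT^{-1},\tilde V)$. This
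  reverses the sign of $v_1$ and thus replaces $p$ by $-p$. The index is
  $2p_+-2(-p)_+=2p$.
\end{proof}

\section{Spectral flow of $\Dir$ along loops of self--adjoint, elliptic
  problems (for $M$ a disc)}\label{sec:flow}

The \emph{spectral flow} $\spf$ of a path of self--adjoint operators with
compact, norm continuous resolvents is the net number of eigenvalues that
pass through zero in the upward direction. It is additive under
concatenation and direct sums, and it vanishes on paths of invertible
operators. It is invariant under homotopies with fixed ends, and hence
under free homotopies of loops \cite{BLP}.

\begin{Thm}\label{Thm:flow}
  Let $f_t$, $t\in S^1$, be a loop of immersions of the disc, and let
  $(V_t,\tilde V_t)$ be a loop of self--adjoint, elliptic boundary
  conditions for their Dirac operators $\Dir_t$, normalized by
  \eqref{eq:sign}. Then
  \[ \spf\bigl(\Dir_{t,(V_t,\tilde V_t)}\bigr)
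     =\deg\bigl(\tilde V\colon S^1\times\partial M\to S^2\bigr), \]
  where $\tilde V(t,z)=\tilde V_t(z)$, the torus has the product
  orientation, and $S^2$ is oriented by its outer normal.
\end{Thm}

The normalization is no restriction on the boundary conditions. It is
needed because passing to $(-V,-\tilde V)$ preserves the operators and
reverses the degree. In \cite{BP} it is implicit in the choice $V=B$.

For an immersion $f$, a smooth map $W\colon\partial M\to S^2$, and
$m\in\R$, consider the self--adjoint operator
\[ A(f,W,m)=\Dir+H+m\Gamma\qquad\text{with boundary condition}\qquad
   B\lambda=\lambda W. \]
The proof uses two properties of these operators, Lemmas~\ref{Lem:invertible}
and~\ref{Lem:equator}, which are established directly after it.

\begin{proof}
  Scaling the angle $\alpha$ in \eqref{eq:sign} to zero and switching on
  the potential $H$ deforms the given loop into $A(f_t,\tilde V_t,0)$.
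  The three arguments of $A$ can be deformed independently of each other.
  In particular, we may assume that the loop $f_t$ is based at the flat
  disc $f_0$.

  For $n\in\Z$, the fields
  \[ W_n(\theta)=\sin\theta\;i+\cos\theta\;jz^n,\qquad
     -\tfrac\pi2\le\theta\le\tfrac\pi2, \]
  move from the south pole $-i$ through the equator to the north
  pole~$i$. Let $P_n$ be the path of operators on the flat disc which
  first raises $\theta$, then $m$, and then $\theta$ again:
  \[ A(f_0,-i,-1)\;\longrightarrow\;A(f_0,jz^n,-1)\;\longrightarrow\;
     A(f_0,jz^n,1)\;\longrightarrow\;A(f_0,i,1). \]
  By Lemma~\ref{Lem:invertible} the first and the last leg consist of
  invertible operators. By Lemma~\ref{Lem:equator} the middle leg has
  spectral flow~$n$. The loop $L=A(f_t,-i,-1)$ also consists of
  invertible operators, again by Lemma~\ref{Lem:invertible}.

  Put $d=\deg(\tilde V)$, and let $C$ be the loop which runs through $L$,
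  then through $P_d$, and then backwards through $P_0$. We have shown
  that
  \[ \spf(C)=0+d-0=d. \]

  It remains to see that $C$ is homotopic to $A(f_t,\tilde V_t,0)$, which
  we check for each argument of $A$. The first argument of $C$ is a
  reparametrization of $f_t$. The third is a loop in $\R$ and hence
  contractible. For the second, write $z=e^{is}$. Then
  \[ \det(W_n,\partial_\theta W_n,\partial_sW_n)=n\cos\theta, \]
  so $W_n$ sweeps out the signed area $4\pi n$. The second argument of
  $C$ is therefore a map $S^1\times\partial M\to S^2$ of degree $d$. By
  Hopf's theorem \cite[\S7]{M} it is homotopic to $\tilde V$. Smoothing
  in $z$ and projecting back to $S^2$ makes this a homotopy of loops in
  $C^\infty(\partial M,S^2)$.
\end{proof}

\begin{Lem}\label{Lem:invertible}
  If $m\neq0$ and $m\langle W,i\rangle\ge0$ along $\partial M$, then
  $A(f,W,m)$ is invertible.
\end{Lem}

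\begin{proof}
  The operator is self--adjoint and Fredholm, so it suffices to show that
  its kernel is trivial. Let $\lambda$ lie in the kernel. Then
  $(\Dir+H)\lambda=-m\Gamma\lambda$, and \eqref{eq:anti} gives
  $(\Dir+H)\Gamma\lambda=m\lambda$. Along the boundary, $T=NB$ and
  $B\lambda=\lambda W$ imply
  \[ \langle T\lambda,\Gamma\lambda\rangle
     =\langle NB\lambda,N\lambda i\rangle
     =\langle\lambda W,\lambda i\rangle=\langle W,i\rangle|\lambda|^2. \]
  Green's formula \eqref{eq:green} holds equally for $\Dir+H$. With
  $\mu=\Gamma\lambda$ it becomes
  \[ -2m\|\lambda\|^2
     =\int_{\partial M}\langle W,i\rangle|\lambda|^2\,ds. \]
  Multiplying by $m$ shows that $\lambda=0$.
\end{proof}

\begin{Lem}\label{Lem:equator}
  Suppose that $W\perp i$ along $\partial M$, and let $K^\pm$ be the
  subspace of $K=\ker A(f,W,0)$ on which $\Gamma=\pm1$. Then the path
  $A(f,W,m)$, $-1\le m\le1$, has spectral flow $\dim K^+-\dim K^-$. For
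  the flat disc and $W=jz^n$ this number is~$n$.
\end{Lem}

\begin{proof}
  The grading preserves the boundary condition, because
  $B\lambda=\lambda W$ implies
  \[ B(N\lambda i)=-N\lambda Wi=(N\lambda i)W. \]
  By \eqref{eq:anti} it therefore preserves $K$ and $K^\perp$, and the
  whole path splits along $K^+\oplus K^-\oplus K^\perp$. On $K^\perp$ all
  its operators are invertible: for $m=0$ by the definition of $K$, and
  for $m\ne0$ by Lemma~\ref{Lem:invertible}. On $K^\pm$ they are
  multiplication by $\pm m$. This proves the first claim. For the flat
  disc, Lemma~\ref{Lem:kernel} with $p=0$ gives
  $\dim K^+-\dim K^-=n_+-(-n)_+=n$.
\end{proof}

\section{Spectral flow on other surfaces}\label{sec:other}

The proof of Theorem~\ref{Thm:flow} is now complete. We add that it works
on every compact, connected, oriented surface with boundary, if the count
of polynomials is replaced by the Riemann--Roch theorem. The result is an
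instance of the general formula of \cite{P2}.

\begin{Thm}\label{Thm:general}
  Theorem~\ref{Thm:flow} holds for every such surface, with
  $\deg(\tilde V)$ the sum of the degrees on the components of
  $S^1\times\partial M$.
\end{Thm}

\begin{proof}
  Lemma~\ref{Lem:invertible} and the first part of
  Lemma~\ref{Lem:equator} hold for any $M$. Repeat the proof of
  Theorem~\ref{Thm:flow} with the given $f_0$ in place of the flat disc.
  Replace $z^d$ by a map $u\colon\partial M\to S^1$ whose degree on each
  boundary circle is that of $\tilde V$ on the corresponding torus, and
  apply Hopf's theorem to each torus. It remains to show that
  $\dim K^+-\dim K^-=\deg(u)$ for $W=ju$, for any
  $u\colon\partial M\to S^1$.

  Let $S^\pm$ be the eigenbundles of $\Gamma$. By self--adjointness, this
  difference is the index of $\Dir+H$ as an operator from sections of
  $S^+$ satisfying the boundary condition to sections of $S^-$. On $S^+$
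  we have $-N\lambda=\lambda i$, so by \eqref{eq:dirac} this is a
  Cauchy--Riemann operator on the complex line bundle $S^+$, up to an
  isomorphism of the target. Choose a unit section $\lambda_0$ of $S^+$
  over $M$. The Riemann--Roch theorem \cite[Thm.~C.1.10]{MS} states that,
  for a boundary condition $\lambda\in\R\lambda_0c$ with $c\in S^1$
  defined up to sign, the index is $\chi(M)+\deg(c^2)$.

  Since $\bar\lambda_0N\lambda_0=-i$, we have
  $\bar\lambda_0\,df\,\lambda_0=j\omega$, where $\omega\colon TM\to\C$ is
  an oriented isometric trivialization. The condition
  $B\lambda_0c=\lambda_0c\,ju$ reads $c^2\,\omega(e_1)=u$, with $e_1$ the
  outer normal. By the Poincar\'e--Hopf theorem $\omega(e_1)$ has total
  degree $\chi(M)$, so the index is $\deg(u)$.
\end{proof}

\textbf{Summary:} With the mass term added, the operators stay invertible
when the immersion moves, and also when $\tilde V$ moves within the
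hemisphere selected by the sign of the mass. All spectral flow can thus
be made to occur on the equator. There it is the index of a
Riemann--Hilbert problem, and this index is the winding number of
$\tilde V$ along the equator.

\begin{thebibliography}{GUV}

\bibitem[BB]{BB} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems
for elliptic differential operators of first order}, Surveys in
Differential Geometry XVII, International Press, 2012, 1--78.

\bibitem[BP]{BP} C.~Bohle and U.~Pinkall, \emph{Conformal deformations of
immersed discs in $\R^3$ and elliptic boundary value problems},
arXiv:1301.3752.

\bibitem[BLP]{BLP} B.~Booss-Bavnbek, M.~Lesch, and J.~Phillips,
\emph{Unbounded Fredholm operators and spectral flow}, Canad. J. Math.
\textbf{57} (2005), 225--250.

\bibitem[CPS]{CPS} K.~Crane, U.~Pinkall, and P.~Schr\"oder, \emph{Spin
transformations of discrete surfaces}, ACM Trans. Graph. \textbf{30}
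(2011), no.~4.

\bibitem[F]{F} T.~Friedrich, \emph{On the spinor representation of
surfaces in Euclidean 3--space}, J. Geom. Phys. \textbf{28} (1998),
143--157.

\bibitem[FM]{FM} M.~Furuta and S.~Matsuo, \emph{The index of mesoscopic
Wilson--Dirac operators: I}, arXiv:2611.08266.

\bibitem[GL]{GL} A.~Gorokhovsky and M.~Lesch, \emph{On the spectral flow
for Dirac operators with local boundary conditions}, Int. Math. Res. Not.
(2015); arXiv:1310.0210.

\bibitem[GUV]{GUV} N.~Gro{\ss}e, A.~Uribe, and H.~Van Den Bosch,
\emph{Local boundary conditions for Dirac-type operators},
arXiv:2412.17396.

\bibitem[KPP]{KPP} G.~Kamberov, F.~Pedit, and U.~Pinkall, \emph{Bonnet
pairs and isothermic surfaces}, Duke Math. J. \textbf{92} (1998),
637--644.

\bibitem[KN]{KN} M.~I.~Katsnelson and V.~E.~Nazaikinskii, \emph{The
Aharonov--Bohm effect for massless Dirac fermions and the spectral flow
of Dirac type operators with classical boundary conditions}, Theoret. and
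Math. Phys. \textbf{172} (2012); arXiv:1204.2276.

\bibitem[LP]{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Local boundary
conditions for dissipative symmetric linear differential operators},
Comm. Pure Appl. Math. \textbf{13} (1960), 427--455.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$--holomorphic curves
and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[M]{M} J.~Milnor, \emph{Topology from the differentiable
viewpoint}, University Press of Virginia, 1965.

\bibitem[P1]{P1} M.~Prokhorova, \emph{The spectral flow for Dirac
operators on compact planar domains with local boundary conditions},
Comm. Math. Phys. \textbf{322} (2013), 385--414.

\bibitem[P2]{P2} M.~Prokhorova, \emph{Self-adjoint local boundary
problems on compact surfaces. I. Spectral flow}, J. Geom. Anal.
\textbf{31} (2021), 1510--1554.

\end{thebibliography}

\end{document}
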